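# Numerical inverse scattering for the steplike Toda lattice in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an inverse scattering algorithm that computes the solution of the Toda lattice at any point $(n,t)$ to accuracy $\varepsilon$, and we prove that its bit complexity is polynomial in $\log(2+|n|+t)$ and $\log(1/\varepsilon)$. The initial data may approach two different periodic backgrounds at an exponential rate. This covers decaying data, the shock and rarefaction problems, and perturbed periodic lattices. No assumption is made on eigenvalues or resonances, and no transition region is excluded. For decaying data we also obtain an operation count that is independent of $(n,t)$.

## 1. Introduction

Our subject is the computation of solutions of the doubly infinite Toda lattice
$$
\dot a_n=a_n(b_{n+1}-b_n),\qquad \dot b_n=2(a_n^2-a_{n-1}^2),\qquad n\in\mathbb Z,\quad t\ge0. \tag{1.1}
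$$
Fix two real periodic backgrounds $(a^\pm,b^\pm)$ with $a^\pm_n>0$, and fix $\delta,M>0$. Let $\mathcal D$ be the class of initial data with
$$
\bigl|\log(a_n(0)/a_n^\pm)\bigr|+|b_n(0)-b_n^\pm|\le Me^{-\delta|n|}, \tag{1.2}
$$
where the sign is $+$ for $n\ge0$ and $-$ for $n<0$. The spectra $\sigma_\pm$ of the two background Jacobi matrices may have any relative position.

Bilman and Trogdon [1], following the treatment of KdV in [2], developed a numerical inverse scattering transform for the case $a^\pm\equiv\frac12$, $b^\pm\equiv0$. They deform a Riemann–Hilbert (RH) problem separately in five regions of the $(n,t)$-plane and report a bounded cost per point. The supporting theory [3] is conditional: it requires a bound on the inverses of the collocation matrices, which is checked after the computation. The matrix RH problem in [1] can also fail to be solvable at exceptional points. Large amplitudes and eigenvalues close to the continuous spectrum are not treated there.

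Numerical RH methods have also been built for nondecaying solutions of other equations [4, 5, 6]. The closest recent work is that of Ballew, Bilman and Trogdon [7], who use a moving $g$-function to compute KdV and mKdV soliton gases at long times. They leave uniform accuracy in the transition regions open. For the Toda lattice, the inverse scattering transform with steplike finite-gap backgrounds is in [8], and long-time asymptotics for various backgrounds and sectors are in [9–14]. The error of an asymptotic formula is determined by $t$ and cannot be prescribed.

We prove an unconditional result for the whole class (1.2). Put $\tau=2+|n|+t$.

**Theorem 1.** *For each class $\mathcal D$ there are a constant $C$ and an algorithm with the following properties. Given a datum in $\mathcal D$, a point $(n,t)$ and an integer $N\ge C\log\tau$, the algorithm returns $a_n(t)^2$ and $b_n(t)$ with error at most*
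$$\tau^C N2^{-N}.$$
*It reads $O(N)$ entries of the datum and performs $O(N^3\log\tau)$ arithmetic operations on numbers with $O(N)$ bits. If $\max\sigma_+<\min\sigma_-$, then at a bounded number of sites $n$ it performs $O(\log^5\tau)$ further operations. All constants depend only on $\mathcal D$.*

Thus accuracy $\varepsilon$ in $a_n(t)$ and $b_n(t)$ costs $O(\log\tau\,\log^3(\tau/\varepsilon))$ operations, apart from the stated extra term. Since the bound is uniform on $\mathcal D$, it survives when an eigenvalue merges with a band edge. Some dependence on $\log t$ is unavoidable when bits are counted (Remark 6.1). For decaying data it disappears if the soliton data are exact and real arithmetic has unit cost.

**Theorem 2.** *Fix a datum satisfying (1.2) with $a^\pm\equiv\frac12$, $b^\pm\equiv0$. Suppose that the speeds and phases of its outgoing solitons are given, and that arithmetic operations and elementary functions have unit cost. For $0<\varepsilon<\frac12$, the values $a_n(t),b_n(t)$ can be computed to accuracy $\varepsilon$ in $O(\log^4(1/\varepsilon))$ operations. The constant depends on the datum but not on $(n,t)$.*

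The main step is Proposition 4.2. It says that a computable $g$-function controls the Weyl solutions up to powers of $\tau$ at every $(n,t)$. This gives both the approximation property and the stability of the discretization.

Several ingredients have precedents. The $g$-function method is due to Deift, Venakides and Zhou [15], and moving band edges for steplike Toda data appear in [11, 12]. Bilman and Miller [16] use an entire transfer matrix to bypass spectral singularities. Piorkowski [17] replaces local parametrices by a priori bounds. Kotani [18] takes Weyl functions as the data for an integrable flow. We also use the standard discretization of logarithmic potentials [19] and regularized least squares in the spirit of [20].

The results are theoretical. The algorithm has not been implemented, it uses extended precision, and its constants, which depend on $M$, have not been optimized.

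Section 2 contains background material and Section 3 outlines the algorithm. Section 4 constructs the deformed RH problem, and Section 5 solves it and proves Theorem 1. Section 6 proves Theorem 2. Appendices A and B prove Proposition 4.2, and Appendix C proves a decay estimate used in Section 6.

## 2. Background material

The letters $c,C$ denote positive constants that depend only on $\mathcal D$ and may change from line to line. We write
$$\eta=\tau^{-2},\qquad y=y(\lambda)=\min\{1,|\operatorname{Im}\lambda|\},$$
and $D(\lambda,r)$ for an open disc. The standard facts on Jacobi operators used here can be found in [21].

### 2.1. The Lax pair and the Weyl solutions

Let
$$(Lf)_n=a_{n-1}f_{n-1}+b_nf_n+a_nf_{n+1},\qquad (Pf)_n=a_nf_{n+1}-a_{n-1}f_{n-1}.$$
Then $L(t)=U(t)L(0)U(t)^*$, where $\dot U=PU$ and $U(0)=I$. Fix an integer $R$ with $\|L\|\le R-1$ on $\mathcal D$.

If $Lf=\lambda f$ and $\dot f=Pf$, then $F_n=(f_n,a_{n-1}f_{n-1})^T$ satisfies
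$$
F_{n+1}=A_nF_n,\quad A_n=\frac1{a_n}\begin{pmatrix}\lambda-b_n&-1\\a_n^2&0\end{pmatrix},\qquad
\dot F_n=\begin{pmatrix}\lambda-b_n&-2\\2a_{n-1}^2&b_n-\lambda\end{pmatrix}F_n .
$$
Define $\Phi=\Phi(\lambda;n,t)$ by $F_n(t)=\Phi F_0(0)$. It is entire, real for real $\lambda$, and has determinant one. Moving first in $n$ and then in $t$ gives $\|\Phi^{\pm1}\|\le e^{C\tau}$ for $|\lambda|\le10R$.

For nonreal $\lambda$, let $m_\pm(\lambda;n,t)=a_{n-1}f_{n-1}/f_n$, where $f$ is the solution that is square summable at $\pm\infty$. The function $1/m_+$ is the first diagonal entry of $(\lambda-L|_{[n,\infty)})^{-1}$, so
$$
\frac1{m_+(\lambda;n,t)}=\frac1\lambda+\frac{b_n(t)}{\lambda^2}+\frac{a_n(t)^2+b_n(t)^2}{\lambda^3}+O(\lambda^{-4}). \tag{2.1}
$$
Both $m_-$ and $\lambda-b_n-m_+$ have the form $\int(\lambda-x)^{-1}d\alpha(x)$, where $\alpha$ is a positive measure on $[-R,R]$ of mass at most $R^2$. The diagonal Green function is
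$$G(\lambda)=\langle\delta_n,(L(t)-\lambda)^{-1}\delta_n\rangle=\bigl(m_-(\lambda;n,t)-m_+(\lambda;n,t)\bigr)^{-1}.$$

From now on $m_\pm$ without arguments means $m_\pm(\lambda;0,0)$. Set $G_0=(m_--m_+)^{-1}$ and $v_\pm=(1,m_\pm)^T$. Since $P$ is bounded on exponentially weighted $\ell^2$ spaces, the flow preserves square summability at either end. Hence
$$\Phi v_\pm=\psi_\pm\,(1,m_\pm(\lambda;n,t))^T$$
for scalar functions $\psi_\pm$. Taking determinants and using the representations above, we get, for nonreal $|\lambda|\le10R$,
$$
G_0\psi_+\psi_-=G,\qquad |m_\pm(\lambda;n,t)|\le C/y,\qquad cy\le|\operatorname{Im}G|\le|G|\le1/y. \tag{2.2}
$$
The Lax equations give
$$
\frac{\psi_-(\lambda;n+1,t)}{\psi_-(\lambda;n,t)}=\frac{\lambda-b_n-m_-(\lambda;n,t)}{a_n},\qquad
\partial_t\log\psi_-=\lambda-b_n-2m_-(\lambda;n,t). \tag{2.3}
$$
So $\lambda^{-n}e^{-t\lambda}\psi_-$ and $\lambda^ne^{t\lambda}\psi_+$ are analytic for $R<|\lambda|\le\infty$, and their values at infinity are reciprocal.

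Let $\Sigma$ be the spectral matrix measure of $L(0)$ for the pair $\delta_0,\,a_{-1}\delta_{-1}$:
$$\mathcal G(\lambda):=\int\frac{d\Sigma(x)}{x-\lambda}=G_0\begin{pmatrix}1&m_-\\m_-&m_-m_+\end{pmatrix}.$$
The eigenfunction expansion of $L(0)$ sends $U(t)^*\delta_n$ to the first row $\phi=(\phi_1,\phi_2)$ of $\Phi$. Therefore $d\rho=\phi\,d\Sigma\,\phi^T$ is the spectral measure of $L(t)$ at $\delta_n$. By Cauchy–Schwarz, $d\rho'=\phi\,d\Sigma\,(1,0)^T$ has total variation at most one. Since $G_0\psi_-=\phi\,\mathcal G\,(1,0)^T$ and $G_0(\psi_--\psi_+)=\phi_2$,
$$
G_0\psi_\pm=(\text{an entire function})+\int\frac{d\rho'(x)}{x-\lambda}. \tag{2.4}
$$

We also have $(-m_+,1)\mathcal G=(1,0)$ and $(-m_-,1)\mathcal G=(0,-m_-)$. Apply Stieltjes inversion, dividing first by $m_\pm$ near its poles. It shows that off $\sigma_\pm$ the range of $d\Sigma$ is spanned by the unit vector $\hat v_\pm$ in the direction of $v_\pm$. Thus
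$$
d\rho=|\phi\hat v_\pm|^2\,d\operatorname{tr}\Sigma\quad\text{on }\mathbb R\setminus\sigma_\pm. \tag{2.5}
$$

The following observation removes negative powers of $y$.

**Lemma 2.1.** *If a scalar, vector or matrix function $f$ is analytic in $D(\lambda_0,r)$, $r\le1$, and $|f|\le Ay^{-k}$ there, then $|f(\lambda_0)|\le A(C/r)^k$.*

*Proof.* The function $\log|f|$ is subharmonic, and the area mean of $\log(1/y)$ over the disc is at most $\log(C/r)$. ∎

### 2.2. Direct scattering: the Weyl functions

The only scattering data we use are $m_+$ and $m_-$. Let $p$ be a common period of the backgrounds and let $\Delta_\pm$ be their discriminants. Let $E_\pm\subset\sigma_\pm$ be the zero set of $\Delta_\pm^2-4$, and put $E=E_+\cup E_-$. These finite sets are regarded as given along with the backgrounds. The chordal distance between two values of $m$ is the modulus of the determinant of unit vectors in the corresponding directions $(1,m)^T$.

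**Lemma 2.2.** *There is $c_0>0$ such that the following hold on $\mathcal D$.*

(a) *The function $m_\pm$ is meromorphic in $\mathbb C\setminus\sigma_\pm$, with at most $C$ poles, all simple.*

(b) *Let $x\in[-9R,9R]$ and $d=\min\{1,\operatorname{dist}(x,E_\pm)\}>0$. Then $m_\pm$ has meromorphic continuations $m_\pm^\uparrow$ and $m_\pm^\downarrow$ to $D(x,c_0d)$ from the upper and lower half-discs. Each has chordal oscillation at most $1/10$. If $x\notin\sigma_\pm$, they coincide. If $x\in\sigma_\pm$, their chordal distance is at least $cd$ throughout the disc.*

(c) *Any value of these continuations, or of $m_\pm$ at a nonreal point with $|\lambda|\le10R$, can be found to chordal accuracy $Ce^{-ck}$ in $O(k)$ operations, using only the sites $|j|\le kp$.*

*Proof.* We treat $m_+$. Let $\mathcal M$ be the monodromy matrix of the right background. On the Riemann surface of $\zeta+\zeta^{-1}=\Delta_+(\lambda)$, the eigenline of $\mathcal M$ for $\zeta$ is a holomorphic map to the Riemann sphere. Let $\Omega$ be the component of $\{|\lambda|<11R,\ |\zeta|<e^{\delta p/4}\}$ that contains the points with $|\zeta|<1$. On each of finitely many charts covering $\overline\Omega$, choose an analytic eigenvector $v^0$ of norm comparable to one.

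Put $B=\zeta\mathcal M^{-1}$ and write $\zeta(A_{(j+1)p-1}\cdots A_{jp})^{-1}=B+B_j$. The eigenvalues of $B$ are $1$ and $\zeta^2$, so on $\Omega$
$$Bv^0=v^0,\qquad \|B^j\|\le C(1+j)e^{\delta pj/2},\qquad \|B_j\|\le Ce^{-\delta pj}.$$
Expand
$$v^{(k)}=(B+B_0)\cdots(B+B_{k-1})v^0.$$
The term containing $B_{j_1},\dots,B_{j_l}$ is bounded by $|v^0|\prod_iC(1+j_i)e^{-\delta pj_i/2}$. Hence $v^{(k)}$ converges to an analytic vector $v$, with $|v|\le C$ and error $Ce^{-ck}$. If the product is started at a large fixed index, its limit is within $|v^0|/2$ of $v^0$. The omitted factors have bounded inverses, so $|v|\ge c$. For $|\zeta|<1$, the vector $v$ generates the Weyl solution. This proves (c).

The functions $m_+=v_2/v_1$, as the datum ranges over $\mathcal D$, therefore form a normal family of meromorphic functions on $\Omega$. No limit is identically infinite, because $|m_+(i)|\le C$. The poles in (a) lie over $[-R,R]$ in a fixed compact subset of $\Omega$, so Hurwitz's theorem bounds their number. They are simple because $m_+$ is a Herglotz function.

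Equicontinuity gives the oscillation bound in (b) for small $c_0$. If $x\in\sigma_+$, then $\zeta^\uparrow\zeta^\downarrow=1$. Since $\det A_j=1$,
$$|\det(v^\uparrow,v^\downarrow)|=|\det(v^{0\uparrow},v^{0\downarrow})|\ge c|\zeta^\uparrow-\zeta^\downarrow|=c|\Delta_+^2-4|^{1/2}\ge cd.$$
The last step uses that the zeros of $\Delta_+^2-4$ are at most double. ∎

## 3. The method, step by step

Given $(n,t)$ and $N$, the algorithm does the following.

1. It locates one real parameter $\mu$ by bisection and forms the corresponding $g$-function (Section 4.1).
2. It covers the Riemann sphere by $O(\log\tau)$ discs, graded toward boundedly many real points (Section 4.2).
3. On each disc it forms a matrix $V_j$ from $g$ and $m_\pm$ (Section 4.3). The unknown functions $\Phi V_j$ are analytic and bounded by $\tau^C$.
4. It approximates these functions, suitably normalized, by polynomials of degree less than $N$. The polynomials are matched on overlaps by least squares (Section 5.1).
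5. It reads off $a_n(t)^2$ and $b_n(t)$ from the polynomial at infinity.

No eigenvalue, norming constant or reflection coefficient is computed.

## 4. Deformation of the RH problem

### 4.1. The $g$-function

For $\mu\in[-20R,20R]\setminus E$, set
$$K_\mu=\bigl(\sigma_-\cap(-\infty,\mu]\bigr)\cup\{\mu\}\cup\bigl(\sigma_+\cap[\mu,\infty)\bigr).$$
Suppose that $K_\mu$ has $\ell+1$ components. Let $Q_\mu$ be the monic polynomial whose zeros are their endpoints, with $\mu$ counted twice if it is isolated. Take $\sqrt{Q_\mu}\sim\lambda^{\ell+1}$ at infinity, analytic off $K_\mu$, and define
$$g_\mu'(\lambda)=(\lambda-\mu)\frac{q_\mu(\lambda)}{\sqrt{Q_\mu(\lambda)}}.$$
Here $q_\mu$ is monic of degree $\ell$ and is chosen so that $g'_\mu$ has integral zero over each bounded gap of $K_\mu$.

The weight $(x-\mu)/\sqrt{Q_\mu(x)}$ is integrable and has one sign in each gap. So a real polynomial satisfying the gap conditions vanishes in every gap. It follows that $q_\mu$ exists, is unique, and has exactly one zero in each gap. By this interlacing,
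$$\frac{q_\mu}{\sqrt{Q_\mu}}=\int\frac{d\alpha_\mu(x)}{\lambda-x}$$
for a probability measure $\alpha_\mu$ on $K_\mu$. With $d\nu_\mu=(x-\mu)\,d\alpha_\mu$, we obtain
$$u_\mu(\lambda):=\operatorname{Re}\int_\mu^\lambda g'_\mu=\operatorname{Re}\lambda+\int\log|\lambda-x|\,d\nu_\mu(x)+\text{const}.$$

The function $u_\mu$ vanishes on $K_\mu$. The quotient $q_\mu/\sqrt{Q_\mu}$ passes from positive to negative in each bounded gap, is positive to the right of $K_\mu$, and is negative to the left. Hence $(x-\mu)u_\mu(x)\ge0$ for real $x$. The zeros of $Q_\mu$ other than $\mu$ are simple and belong to $E$. Therefore, uniformly in $\mu$,
$$
|g'_\mu(\lambda)|\le C\operatorname{dist}(\lambda,E)^{-1/2},\qquad|\lambda|\le30R. \tag{4.1}
$$

We add two members to this family. Let $u_{-\infty}$ be the Green function of $\mathbb C\setminus\sigma_+$ with pole at infinity, and let $u_{+\infty}$ be minus that of $\mathbb C\setminus\sigma_-$. They correspond to $g'=q/\sqrt Q$ and $g'=-q/\sqrt Q$ for these sets, and they satisfy (4.1). Their measures have mass $1$ and $-1$, and they have no term $\operatorname{Re}\lambda$.

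Let $\xi(\mu)$ be a computed approximation to $\nu_\mu(\mathbb R)$ with error at most $1/\tau$. We choose
$$u=\theta_1u_{\mu_1}+\theta_2u_{\mu_2},\qquad \mu_1\le\mu_2,\quad 0\le\theta_i\le C\tau,$$
by the first of the following rules that applies.

- If $n>t\xi(-20R)$, take $\mu_1=-\infty$, $\mu_2=-20R$, $\theta_1=n-t\xi(\mu_2)$ and $\theta_2=t$.
- If $n<t\xi(20R)$, take $\mu_1=20R$, $\mu_2=+\infty$, $\theta_1=t$ and $\theta_2=t\xi(\mu_1)-n$.
- Otherwise bisect $[-20R,20R]$, maintaining $t\xi(\mu_1)\ge n\ge t\xi(\mu_2)$, until $\mu_2-\mu_1\le\eta$. Take each trial point in the middle third of the current interval, at distance at least $c\eta$ from $E$. Then choose $\theta_1+\theta_2=t$ with $|\theta_1\xi(\mu_1)+\theta_2\xi(\mu_2)-n|\le1$.

This requires neither monotonicity nor continuity of $\xi$. Put $\mu=\mu_1$ if $\mu_1$ is finite, and $\mu=\mu_2$ otherwise. Set
$$K_+=\sigma_+\cap[\mu_1,\infty),\qquad K_-=\sigma_-\cap(-\infty,\mu_2].$$
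Let $\mathcal S$ consist of $E$, the finite $\mu_i$, and the zeros of $q_{\mu_1}q_{\mu_2}$. It has at most $C$ points.

**Lemma 4.1.** *The following hold in $|\lambda|\le10R$.*

(a) *We have $u=t\operatorname{Re}\lambda+\int\log|\lambda-x|\,d\nu(x)+c_*$, where $c_*$ is a constant and $|\nu(\mathbb R)-n|\le2$. Here $\nu=\nu_+-\nu_-$, and $\nu_\pm$ is a positive measure on $K_\pm$ with density at most $C\tau\operatorname{dist}(x,E)^{-1/2}$. Also $|u(\lambda)-u(\lambda')|\le C\tau|\lambda-\lambda'|^{1/2}$.*

(b) *For real $x$, $u(x)\ge-C$ if $x\ge\mu$, and $u(x)\le C$ if $x\le\mu$. Moreover $|u|\le C$ on $K_+\cup K_-$. In particular $u\ge-C$ on $\sigma_-$ and $u\le C$ on $\sigma_+$.*

(c) *There is $c_1>0$ with the following property. Let $x$ be real and $d=\min\{1,\operatorname{dist}(x,\mathcal S)\}$. On $D(x,c_1d)$ we have $u\ge0$ if $x>\mu_2$, and $u\le0$ if $x<\mu_1$.*

*Proof.* Part (a) follows from the construction and (4.1). Part (b) follows from the signs and zeros of the $u_{\mu_i}$, since $\theta_iu_{\mu_i}$ varies by $O(1)$ over a distance $\eta$.

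For (c), let $x>\mu_2$ and consider one function $u_{\mu_i}$. The corresponding $g'$, continued from above, has logarithmic derivative $O(1/d)$ on $D(x,d/2)$. So $|g'/g'(x)-1|\le\frac12$ on $D(x,c'd)$ for some $c'>0$.

If $x$ lies in a band of $K_{\mu_i}$, then $g'(x)$ is negative imaginary. Thus $u_{\mu_i}$ increases vertically from its value zero on the real diameter, and it is even in $\operatorname{Im}\lambda$. If $x$ lies in a gap, then $g'$ is real on the diameter and $u_{\mu_i}\ge0$ at both its ends. Hence $u_{\mu_i}(x)\ge c'd|g'(x)|/2$, and $u_{\mu_i}\ge0$ on $D(x,c'd/3)$. The case $x<\mu_1$ is symmetric. ∎

Call $n$ a *splitting site* if $\max\sigma_+<\min\sigma_-$ and $|n|\le n_0$, where $n_0$ is a constant fixed in Appendix A. At such a site we use instead $u=tu_\mu=t(\operatorname{Re}\lambda-\mu)$. The point $\mu_1=\mu_2=\mu$ lies between the two spectra and is chosen in Appendix B. Lemma 4.1 then holds with $\nu=0$, except that $|\nu(\mathbb R)-n|\le n_0$.

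**Proposition 4.2.** *For every $(n,t)$ and every nonreal $\lambda$ with $|\lambda|\le10R$,*
$$
|\Phi v_-|\le(\tau/y)^Ce^{u},\qquad|\Phi v_+|\le(\tau/y)^Ce^{-u},\qquad\|\Phi\|\le(\tau/y)^Ce^{|u|}. \tag{4.2}
$$

The third bound follows from the first two and (2.2). The first two are proved in Appendices A and B.

### 4.2. The cover

Fix $c_2>0$, small compared with $1$, $c_0$ and $c_1$, and set
$$\varrho(\lambda)=c_2\min\{1,\max(\operatorname{dist}(\lambda,\mathcal S),\eta)\}.$$
Start from the unit grid. Subdivide each square dyadically until its side is at most the value of $\varrho$ at its centre, and keep only the squares that meet $|\lambda|\le6R$. Let $\lambda_j$ and $r_j$ be the centres and sides of the final squares, and write $sD_j=D(\lambda_j,sr_j)$.

Because $\varrho$ is $c_2$-Lipschitz, $\varrho(\lambda_j)/3\le r_j\le\varrho(\lambda_j)$. There are $O(1)$ squares of each size, and hence $O(\log\tau)$ in all. The discs $D_j$ cover $|\lambda|\le6R$. If $2D_i$ meets $2D_j$, then $r_i$ and $r_j$ are comparable.

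Add an index $\infty$ with $r_\infty=\infty$. Let $2D_\infty$, $12D_\infty$ and $24D_\infty$ be the exteriors, on the Riemann sphere, of the circles about the origin of radii $5R$, $4R$ and $2R$. In the coordinates
$$z_j=\frac{\lambda-\lambda_j}{12r_j},\qquad z_\infty=\frac{4R}\lambda,$$
we have $12D_j=\{|z_j|<1\}$ and $24D_j=\{|z_j|<2\}$ for every index.

### 4.3. The deformed problem

We define an analytic matrix $V_j$ on $25D_j$, for finite $j$, by listing its columns.

**Discs away from the real axis.** If $|\operatorname{Im}\lambda_j|\ge50r_j$, take an analytic function $g$ with real part $u$, and set
$$V_j=(e^{-g}v_-,\ e^gv_+).$$

In the remaining cases put $x_j=\operatorname{Re}\lambda_j$ and work on $D(x_j,75r_j)\supset25D_j$. Here
$$r_j\le2c_2\min\{1,\max(\operatorname{dist}(x_j,\mathcal S),\eta)\}.$$
Call the disc *small* if $\operatorname{dist}(x_j,\mathcal S)\le2\eta$. We describe the case $x_j\ge\mu$. If $x_j<\mu$, replace $(m_+,\sigma_+,u)$ by $(m_-,\sigma_-,-u)$.

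By Lemma 4.1, on a small disc $u\ge-C$ and $u$ has bounded oscillation. On any other disc $x_j>\mu_2$ and $u\ge0$.

**Small discs near $\sigma_+$.** If the disc is small and $\operatorname{dist}(x_j,\sigma_+)\le\eta$, set $V_j=I$. Here $|u|\le C$.

**Other discs with $x_j\notin\sigma_+$.** If $|m_+(x_j)|\le1$, let $w=(1,m_+)^T$ and $w'=(0,1)^T$. Otherwise let $w=(1/m_+,1)^T$ and $w'=(1,0)^T$. By Lemma 2.2(b), $w$ is analytic and $1\le|w|\le C$. Set
$$V_j=(e^{-g}w',\ e^gw).$$
On a small disc $g$ is the constant $u(x_j)$. On any other disc $u$ is harmonic, and $g$ is analytic with real part $u$.

**Other discs with $x_j\in\sigma_+$.** Such a disc is not small, and $u$ vanishes on its real diameter. By reflection there is an analytic $g$ with real part $u$ in the upper half and $-u$ in the lower half. Form $w^\uparrow,w^\downarrow$ from $m_+^\uparrow,m_+^\downarrow$ as $w$ was formed from $m_+$, and set
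$$V_j=(e^{-g}w^\downarrow,\ e^gw^\uparrow).$$

**The disc at infinity.** For $|\lambda|>R$, set
$$V_\infty=\Bigl(e^{-g}v_-,\ \frac{e^gv_+}{m_+-m_-}\Bigr),\qquad e^g=\lambda^n\exp\Bigl(t\lambda+c_*+\int\log(1-x/\lambda)\,d\nu(x)\Bigr).$$
By (2.1) and (2.3), $\Phi V_\infty$ is analytic at infinity, with value $\operatorname{diag}(\gamma,\gamma^{-1})$ for some $\gamma\ne0$.

**RH Problem 1.** Put $T_{ij}=V_i^{-1}V_j$. Find analytic matrices $X_j$ on the discs $2D_j$ such that $X_j=X_iT_{ij}$ on each overlap and $X_\infty(\infty)=I$.

**Proposition 4.3.** *The matrices $X_j=\operatorname{diag}(\gamma^{-1},\gamma)\Phi V_j$ solve RH Problem 1. They are analytic on $24D_j$, where $\|X_j^{\pm1}\|\le\tau^C$. If $(X_\infty)_{12}/(X_\infty)_{22}=\sum_{k\ge1}s_k\lambda^{-k}$ near infinity, then*
$$
|s_1|\ge\tau^{-C},\qquad b_n(t)=\frac{s_2}{s_1},\qquad a_n(t)^2=\frac{s_3}{s_1}-\frac{s_2^2}{s_1^2}. \tag{4.3}
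$$

*Proof.* We first claim that $\|\Phi V_j\|\le(\tau/y)^C$ on $25D_j$ for finite $j$. For the first two kinds of disc this is immediate from (4.2). For the last two kinds, at each nonreal point one column is a multiple of $v_+$ of norm at most $Ce^u$, and the other has norm at most $Ce^{-u}$. Apply the second bound in (4.2) to the former. Apply the third bound to the latter, using $u\ge-C$.

Since $r_j\ge c\eta$, Lemma 2.1 gives $\|\Phi V_j\|\le\tau^C$ on $24D_j$. For $j=\infty$, we have $|\operatorname{Re}g-u|\le C$ on $R<|\lambda|\le10R$. The same argument gives the bound on $|\lambda|=2R$, and the maximum principle extends it to $24D_\infty$. In particular $|\gamma|^{\pm1}\le\tau^C$.

By (2.2) and Lemma 2.2(b), $|\det X_j|=|\det V_j|\ge\tau^{-C}$, which bounds the inverses. Finally, $(X_\infty)_{12}/(X_\infty)_{22}=\gamma^{-2}/m_+(\lambda;n,t)$, so (4.3) follows from (2.1). ∎

## 5. Numerical solution of the deformed RH problem

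### 5.1. Discretization and error analysis

Write $i\succ j$ if $i\ne j$, $r_i\ge r_j$ and $2D_i\cap2D_j\ne\emptyset$. Then $j$ is finite and $8D_j\subset12D_i$. We seek matrix polynomials
$$Y_j=\sum_{k=0}^{N-1}Y_{jk}z_j^k,\qquad Y_{\infty,0}=I.$$
With the nodes $\lambda_{jl}=\lambda_j+4r_je^{2\pi\mathrm il/N}$ and the Frobenius norm, minimize
$$
\mathcal J(Y)=\sum_{i\succ j}\frac1N\sum_{l=1}^N\bigl\|(Y_j-Y_iT_{ij})(\lambda_{jl})\bigr\|^2+4^{-N}\sum_{j,k}\|Y_{jk}\|^2. \tag{5.1}
$$
This is a linear least-squares problem with a unique minimizer.

**Proposition 5.1.** *The minimizer satisfies $\|Y_\infty-X_\infty\|\le\tau^CN2^{-N}$ on $|\lambda|=8R$.*

*Proof.* By Proposition 4.3, the $k$th Taylor coefficient of $X_j$ in $z_j$ is at most $\tau^C2^{-k}$. Also $\|T_{ij}\|=\|X_i^{-1}X_j\|\le\tau^C$ on $8D_j$ when $i\succ j$. Inserting the truncated Taylor series into (5.1) shows that the minimizer satisfies
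$$\mathcal J(Y)\le\tau^C4^{-N}. \tag{5.2}$$

The penalty term now gives $\|Y_{jk}\|\le\tau^C$. So for $i\succ j$, the residual $Y_j-Y_iT_{ij}$ is analytic and bounded by $\tau^CN$ on $8D_j$. Its Taylor coefficients $\epsilon_k$ in the variable $(\lambda-\lambda_j)/(4r_j)$ therefore satisfy $\|\epsilon_k\|\le\tau^CN2^{-k}$. The discrete Fourier transform and (5.2) give
$$\|\epsilon_k+\epsilon_{k+N}+\epsilon_{k+2N}+\cdots\|\le\tau^C2^{-N},\qquad0\le k<N.$$
Hence $\|\epsilon_k\|\le\tau^CN2^{-N}$ for every $k$, and the residual satisfies a bound of the same form on $2D_j$.

Put $W_j=Y_jX_j^{-1}$. Since $W_j-W_i=(Y_j-Y_iT_{ij})X_j^{-1}$, we have
$$\|W_j-W_i\|\le\tau^CN2^{-N}\quad\text{on }2D_i\cap2D_j.$$
Choose a smooth partition of unity $\chi_j$ subordinate to the discs $2D_j$, with $|\nabla\chi_j|\le\tau^C$. Let $W=\sum_j\chi_jW_j$. On $2D_i$,
$$\bar\partial W=\sum_j(\bar\partial\chi_j)(W_j-W_i).$$
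Thus $\|\bar\partial W\|\le\tau^CN2^{-N}$ everywhere. For $|\lambda|>7R$ we have $W=W_\infty$, which is analytic and equals $I$ at infinity. The Cauchy–Pompeiu formula gives $\|W-I\|\le\tau^CN2^{-N}$. Multiplying by $X_\infty$ finishes the proof. ∎

### 5.2. Extracting the solution and counting operations

*Proof of Theorem 1.* The algorithm evaluates (4.3) with $Y_\infty$ in place of $X_\infty$. Proposition 5.1 and Cauchy's estimates show that $s_1,s_2,s_3$ have error at most $\tau^CN2^{-N}$. Since $|s_1|\ge\tau^{-C}$ and $|s_k|\le\tau^C$ for $k\le3$, the stated error bound follows for $N\ge C\log\tau$.

It remains to compute the minimizer. We show that each quantity can be found to accuracy $2^{-C'N}$, for any fixed $C'$, with $O(N)$ bits.

*The $g$-function.* The singular points of $g'_\mu$ are at least $c\eta$ apart. Each required path of integration can therefore be cut into $O(\log\tau)$ pieces on which the integrand has a geometrically convergent power series. On a piece that ends at a branch point, the series is multiplied by a half-integer power. Keeping $O(N)$ terms costs $O(N^2\log\tau)$ operations per integral.

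The linear system for $q_\mu$ has bounded size. Its determinant is an integral, over the product of the gaps, of a Vandermonde determinant times the weights. The integrand has one sign. Restricting to the middle thirds of the gaps bounds the modulus of the determinant below by $\tau^{-C}$.

The zeros of $q_\mu$ are found by bisection. The mass of $\nu_\mu$ is a Laurent coefficient of $g'_\mu$. The function $g$ at infinity is obtained from the Laurent series of $g'$ and one value of $u$. On a finite disc, $g$ is obtained from one value of $u$ and a Taylor series. There are $O(\log\tau)$ bisection steps for $\mu$ and $O(\log\tau)$ discs, so the total cost is $O(N^2\log^2\tau)$. The size thresholds in Sections 4.2 and 4.3 may be tested with a small fixed relative error, which changes only the constants.

*The matrices $T_{ij}$.* There are $O(N\log\tau)$ nodes. By Lemma 2.2(c), the Weyl functions cost $O(N)$ operations at each. The function $m_\pm$ is needed only at distance at least $\tau^{-C}$ from $E_\pm$. There the Floquet eigenvector can be taken to be a column of $\mathcal M-\zeta^{-1}I$ of norm at least $\tau^{-C}$.

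Up to sign, an entry of $T_{ij}$ is the determinant of a column of $V_i$ and a column of $V_j$, divided by $\det V_i$. Each column is a vector of norm at most $\tau^C$ times an exponential of modulus $e^{\pm u+O(1)}$. Suppose that $|u|$ exceeds a large constant at the node. By construction, the columns that carry the large exponential are then both multiples of $v_+$ if $u>0$, and both multiples of $v_-$ if $u<0$. That entry is exactly zero and is set to zero. In every other case the sum of the two exponents has real part at most $C$. We add the exponents before exponentiating, so no exponentially large numbers occur.

*The linear algebra.* Order the discs by radius. The normal matrix of (5.1) then has order $O(N\log\tau)$ and bandwidth $O(N)$. Forming it and computing its Cholesky factorization take $O(N^3\log\tau)$ operations. Its eigenvalues lie between $4^{-N}$ and $\tau^CN$, so its condition number is $2^{O(N)}$. By the backward stability of the Cholesky method [22, Chapter 10], $O(N)$ bits suffice.

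The additional cost at splitting sites is counted in Appendix B. ∎

## 6. Decaying initial data

In this section and in Appendix C, constants may depend on the datum.

We use the following result of Krüger and Teschl [14, Theorem 1.1]. For rapidly decaying data, in any range $1<s\le|n|/t\le s'$, the solution differs by $O(t^{-1})$ from an explicit profile. Near each soliton velocity this profile is a one-soliton solution whose parameters are explicit in the scattering data. Elsewhere it is $(\frac12,0)$.

*Proof of Theorem 2.* Since $a_n$ and $b_n$ remain bounded, Gronwall's inequality in the norm weighted by $e^{\delta|n|}$ gives
$$|a_n(t)-\tfrac12|+|b_n(t)|\le Ce^{Ct-\delta|n|}.$$
If the right side is at most $\varepsilon$, return $(\frac12,0)$. Otherwise $|n|\le C(t+\log(1/\varepsilon))$.

If also $t\le C\varepsilon^{-16}$, then $\log\tau=O(\log(1/\varepsilon))$, and Theorem 1 gives the stated cost. For larger $t$, fix $s>1$ smaller than the speed of every soliton. If $|n|\le st$, return $(\frac12,0)$, which is accurate by Lemma C.1. If $|n|>st$, return the profile of Krüger and Teschl. ∎

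At very large times this procedure discards radiation that is smaller than the tolerance. Theorem 1 resolves that radiation at polylogarithmic cost.

**Remark 6.1.** Theorem 2 has no analogue when bits are counted. A one-soliton solution with parameter $0<\zeta<1$ has $b_n(t)=f(\zeta,\theta)$, where $\theta=t(\zeta-\zeta^{-1})+2n\log\zeta$ and $f$ is an explicit smooth pulse with exponential tails [14, Section 2]. For each large $t$, some $n$ places $\theta$ in a fixed interval on which $|\partial_\theta f|\ge c$. At that site, with $\zeta=e^{-\kappa}$,
$$\partial_\zeta\theta=\frac{2t}\zeta\Bigl(\cosh\kappa-\frac{\sinh\kappa}\kappa\Bigr)+O(1).$$
For small $\varepsilon$, changing $\zeta$ by $C\varepsilon/t$ therefore changes $b_n(t)$ by more than $2\varepsilon$, while each initial value changes by $O(\varepsilon/t)$. An algorithm that is valid for these data must read $\log_2(t/\varepsilon)-O(1)$ bits of some initial value.

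## Appendix A. The a priori estimate

We first show that each Weyl solution is entire up to a fixed factor and a controlled remainder.

**Lemma A.1.** *There are functions $\omega_\pm$, independent of $(n,t)$, such that*
$$\omega_\pm\psi_\pm=Z_\pm+H_\pm.$$
*Here $Z_\pm$ is entire, $H_\pm$ is analytic off $\sigma_\pm$, and $|H_\pm|\le C/\operatorname{dist}(\lambda,\sigma_\pm)$. For $|\lambda|\le10R$ we have $cy^C\le|\omega_\pm|\le Cy^{-C}$. For $|\lambda|\ge2R$, $|\omega_\pm|$ is comparable to $|\lambda|^{k_\pm}$, where $0\le k_\pm\le C$.*

*Proof.* Fix a sign and omit it. Let $\sigma^\circ$ be the interior of $\sigma$. Put $\vartheta(x)=\pi^{-1}\arg G_0(x+i0)\in[0,1]$ and
$$\chi(\lambda)=\exp\int_\sigma\frac{\vartheta(x)\,dx}{x-\lambda}.$$
Then $cy^2\le|\chi|\le Cy^{-2}$ for $|\lambda|\le10R$.

In the upper half-plane the imaginary part of $\log(\chi/G_0)$ is bounded by $\pi$, and its boundary values vanish almost everywhere on $\sigma$. By reflection, $\chi/G_0$ is analytic across $\sigma^\circ$. For $x\in\sigma^\circ$ let $d=\min\{1,\operatorname{dist}(x,\partial\sigma)\}$. The bound on the imaginary part shows that $\log(\chi/G_0)$ changes by $O(1)$ between $x+id/2$ and $x$. Hence $|(\chi/G_0)(x)|\le Cd^{-3}$.

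Let $q$ be the monic polynomial with a simple zero at each pole of $m$ off $\sigma$ and a triple zero at each endpoint of $\sigma$. Its degree is bounded, by Lemma 2.2(a). Define
$$\omega=q\chi,\qquad\kappa=\omega/G_0,\qquad H(\lambda)=\int_{\sigma^\circ}\frac{\kappa(x)\,d\rho'(x)}{x-\lambda},\qquad Z=\omega\psi-H.$$
The bounds on $\omega$ are clear. The bound on $H$ follows from $|\kappa|\le C$ on $\sigma^\circ$.

Since $\psi=\phi_1+m\phi_2$, the function $Z$ is analytic off $\sigma$. By (2.4),
$$Z=\kappa\cdot(\text{entire})+\kappa\int_{\mathbb R\setminus\sigma^\circ}\frac{d\rho'(x)}{x-\lambda}+\int_{\sigma^\circ}\frac{\kappa(\lambda)-\kappa(x)}{x-\lambda}\,d\rho'(x),$$
so it is also analytic across $\sigma^\circ$.

Near an endpoint $e$, and for fixed $(n,t)$, we have $Z=O(y^{-3})$. By Lemma 2.1, $Z$ has at worst a pole at $e$. On the vertical line through $e$, $\omega\psi$ is bounded near $e$, and $H=o(1/y)$ because its measure has no atom at $e$. So the singularity is removable. ∎

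**Lemma A.2.** *If $\operatorname{dist}(\lambda,\sigma_\pm)\le\eta$, then $|Z_\mp(\lambda)|\le\tau^C$.*

*Proof.* We treat $Z_-$. Let $[e,e']\subset\sigma_+$ join consecutive points of $E_+$. Put $I_h=[e+h,e'-h]$, with $h=c\eta$ and $c$ small.

In the upper half-plane let $f=\psi_+\,(m_+(\lambda;n,t)+i)$. Since $\operatorname{Im}m_+(\lambda;n,t)>0$, we have $|f|\ge|\Phi v_+|$. Thus $|f|\ge e^{-C\tau}$ in the upper half of $D(0,2R)$. On $I_{h/2}$ the matrix $\Phi$ is real, and Lemma 2.2(b) gives continuous boundary values with
$$|\Phi v_+|^2\ge|\det(\Phi v_+,\Phi\overline{v_+})|=|\det(v_+,\overline{v_+})|\ge ch.$$

Seen from the segment $I_h+ih/\tau$, the rest of the boundary of the half-disc has harmonic measure $O(1/\tau)$. The two-constants theorem [23, Section 4.3], applied to $-\log|f|$, gives $|f|\ge\tau^{-C}$ on this segment. By (2.2) and Lemma A.1, we obtain there in turn
$$|\psi_+|\ge\tau^{-C},\qquad|\psi_-|\le\tau^C,\qquad|Z_-|\le\tau^C.$$

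Lemmas A.1 and 2.1 also give $|Z_-|\le e^{C\tau}$ on $D(0,3R)$. Slit this disc along the segment, whose length is at least $c$. At distance $r$ from the slit, the outer circle has harmonic measure $O(\sqrt r)$. For $r\le C\eta$ this is $O(1/\tau)$. A second application of the two-constants theorem proves the claim.

For $Z_+$, use $f=\psi_-\,(m_-(\lambda;n,t)-i)$. ∎

*Proof of Proposition 4.2 when $n$ is not a splitting site.* By (2.2) it suffices to bound $\psi_\pm$. We treat $\psi_-$. Fix $\lambda$ and let $h=\min\{\eta,y/2\}$.

*Step 1: a meromorphic substitute for $e^{-u}$.* Choose $\lfloor\nu_\pm(\mathbb R)\rfloor$ points $x_j^\pm\in K_\pm$ whose counting function is within one of the distribution function of $\nu_\pm$. Set
$$\Pi(s)=e^{-ts-c_*}\prod_j(s-x_j^-)\Big/\prod_j(s-x_j^+).$$
For $|s|\le10R$, the function $x\mapsto\log\max(|s-x|,h)$ has supremum norm and total variation $O(\log(1/h))$ on $[-R,R]$. Integration by parts shows that its sum over the $x_j^\pm$ and its integral against $\nu_\pm$ differ by $O(\log(1/h))$. By Lemma 4.1(a), $\nu_\pm(D(s,r))\le C\tau\sqrt r$. So the truncation at $h$ changes the integral by at most $C\tau\sqrt h\le C$. Consequently
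$$
|\Pi(s)|\le h^{-C}e^{-u(s)}\ \text{ if }\operatorname{dist}(s,K_+)\ge h,\qquad|\Pi(\lambda)|\ge h^Ce^{-u(\lambda)}. \tag{A.1}
$$

*Step 2: decay at infinity.* Since $|\nu(\mathbb R)-n|\le2$, we have $\omega_-\psi_-\Pi=O(|s|^{n_1-1})$ at infinity, for an integer $n_1$ that depends only on $\mathcal D$. Take $n_1$ large enough to serve for $\omega_+\psi_+/\Pi$ as well, and put $n_0=n_1+2$. We lower the degree of $\Pi$ by $n_1$ as follows.

- If $K_+\ne\emptyset$, choose $x_*\in K_+$ and divide $\Pi$ by $(s-x_*)^{n_1}$.
- If $K_+=\emptyset$ and $\nu_-(\mathbb R)\ge n_1$, delete $n_1$ of the points $x_j^-$.
- Otherwise $\nu_+=0$ and $\nu_-(\mathbb R)<n_1$, so $|n|\le n_0$. As $n$ is not a splitting site, $x_*:=\max\sigma_+\ge\min\sigma_-$. The bounds on the mass and density of $\nu_-$ give $u(s)=t\operatorname{Re}s+c_*+O(\log\tau)$. Hence
$$u(x_*)\ge u(\min\sigma_-)-C\log\tau\ge-C\log\tau.$$
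Divide $\Pi$ by $(s-x_*)^{n_1}$ and adjoin $x_*$ to $K_+$.

In each case the counting functions change by a bounded amount, so (A.1) persists. Moreover $K_+\subset\sigma_+$, and $u\ge-C\log\tau$ on $\sigma_-\cup K_+$. The function $\omega_-\psi_-\Pi$ is now analytic off $\sigma_-\cup K_+$ and vanishes at infinity.

*Step 3: Cauchy's formula.* Let $\Gamma$ and $\Gamma'$ be the positively oriented boundaries of the $h$-neighbourhoods of $\sigma_-\cup K_+$ and of $K_+$. Since $Z_-\Pi$ is analytic off $K_+$,
$$
(\omega_-\psi_-\Pi)(\lambda)=\frac1{2\pi i}\int_{\Gamma'}\frac{Z_-(s)\Pi(s)}{\lambda-s}\,ds+\frac1{2\pi i}\int_\Gamma\frac{H_-(s)\Pi(s)}{\lambda-s}\,ds. \tag{A.2}
$$
Both contours have bounded length and lie at distance at least $h$ from $\lambda$ and from $K_+$. On them $u\ge-C\log\tau$, so $|\Pi|\le h^{-C}$. Lemma A.2 gives $|Z_-|\le\tau^C$ on $\Gamma'$, and Lemma A.1 gives $|H_-|\le C/h$ on $\Gamma$. The right side of (A.2) is therefore at most $h^{-C}$ in modulus. The lower bounds on $\omega_-$ and $\Pi$ give $|\psi_-(\lambda)|\le h^{-C}e^{u(\lambda)}$.

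For $\psi_+$, exchange the two signs and start from $-u$ and $1/\Pi$. In the third case of Step 2, take $x_*=\min\sigma_-$. ∎

## Appendix B. The splitting sites

Let $e_+=\max\sigma_+<e_-=\min\sigma_-$ and $|n|\le n_0$. In this case we determine $\mu$ by doubling the time. Put
$$\beta(t)=\frac1t\int_0^tb_n(t')\,dt'.$$

**Lemma B.1.** *For $t\ge1$, the bounds (4.2) hold with $u=t(\operatorname{Re}\lambda-\beta(t))$. Moreover*
$$\operatorname{dist}(\beta(t),[e_+,e_-])+|b_n(t)-\beta(t)|\le C\,\frac{\log\tau}t.$$

*Proof.* On the circle $|s|=20R\tau$ we have $m_-(s;n,t')=O(1/\tau)$ for all $t'$, and $|\psi_+\psi_-|$ is comparable to one. So (2.3) gives
$$
\log|\psi_\mp(s)|=\pm t(\operatorname{Re}s-\beta)+O(\log\tau). \tag{B.1}
$$

Use (A.2) with $K_+=\{e_+\}$ and $\Pi=e^{-t(s-e_+)}(s-e_+)^{-k}$, where $k$ is large and fixed. The right side is at most $\tau^C$ at $\lambda=20iR\tau$. Comparison with (B.1) yields $t\beta\ge te_+-C\log\tau$. The same argument for $\psi_+$ yields $t\beta\le te_-+C\log\tau$.

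Now take $\Pi=e^{-t(s-\beta)}$ and $K_+=\emptyset$. The last inequality gives $|\Pi|\le\tau^C$ on $\Gamma$. Formula (A.2) acquires an additional integral over $|s|=20R\tau$, which is at most $\tau^C$ by (B.1). This proves the bound on $\psi_-$. The bound on $\psi_+$ is symmetric.

Let $C'$ be large and let $\beta+C't^{-1}\log\tau\le x\le R$. Then $x\ge e_++1/\tau$. By Lemma 2.2(b), $v_+$ has an analytic multiple of norm comparable to one on $D(x,c/\tau)$. Lemma 2.1 gives
$$|\Phi\hat v_+(x)|\le\tau^Ce^{-t(x-\beta)}\le\tau^{-1}.$$
The corresponding statement holds for $\hat v_-$ to the left of $\beta$. By (2.5), $\rho$ has mass $O(\tau^{-2})$ outside $|x-\beta|\le C't^{-1}\log\tau$. Since $\rho$ is a probability measure on $[-R,R]$ with mean $b_n(t)$, the last assertion follows. ∎

We can now finish the proof of Proposition 4.2. For $t\le2$, take $\mu=(e_++e_-)/2$. Then $\Phi$ and $u$ are bounded, and (4.2) is immediate.

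For $t>2$, Lemma B.1 and the identity $\dot\beta=(b_n-\beta)/t$ give
$$|\beta(t)-b_n(t/2)|\le Ct^{-1}\log\tau.$$
Compute $b_n(t/2)$ to accuracy $1/\tau$, and let $\mu$ be the point of $[e_++c\eta,\,e_--c\eta]$ nearest to the result. Then $t|\mu-\beta(t)|\le C\log\tau$, so (4.2) holds for $u=t(\operatorname{Re}\lambda-\mu)$.

The value $b_n(t/2)$ is computed by the same algorithm. The constant in (4.2) depends only on the accuracy required of the previous stage, so errors do not accumulate. There are $O(\log\tau)$ preliminary stages, each with $N=O(\log\tau)$. Together they cost $O(\log^5\tau)$ operations.

## Appendix C. Uniform decay behind the solitons

**Lemma C.1.** *Fix a datum as in Theorem 2, and let $s>1$ be smaller than the speed of each of its solitons. Then $|a_n(t)-\frac12|+|b_n(t)|\le Ct^{-1/16}$ for $t\ge1$ and $|n|\le st$.*

*Proof.* Let $t$ be large and $|n|\le st+2$. Here $u$ vanishes on $[-1,1]$ and is harmonic elsewhere, so
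$$u=\operatorname{Re}\Bigl[t\sqrt{\lambda^2-1}+\nu(\mathbb R)\log\bigl(\lambda+\sqrt{\lambda^2-1}\bigr)\Bigr].$$
An eigenvalue $\pm\cosh\kappa$ gives a soliton of speed $\sinh\kappa/\kappa$. Hence $|u|\ge ct$ at every eigenvalue. By (4.2), Lemma 2.1 and (2.5), $\rho$ has mass $O(e^{-ct})$ outside $[-1,1]$.

Put $z=-\nu(\mathbb R)/t$, $r=t^{-1/8}$ and $y_0=t^{-1/2}$. Let $x\in(-1,1)$ be at distance at least $r$ from $\{-1,1,z\}$. Suppose that $x>z$; the other case is symmetric. In the upper half of $D(x,cr)$ we have $u\ge ctr\operatorname{Im}\lambda$. With $w^\uparrow,w^\downarrow$ as in Section 4.3, define
$$\widehat G=\frac{(\phi w^\uparrow)(\phi w^\downarrow)}{\det(w^\uparrow,w^\downarrow)}.$$
This function is analytic in the disc and satisfies $\widehat G(\bar\lambda)=-\overline{\widehat G(\lambda)}$.

In the upper half-disc, (2.2) shows that $G$ is given by the same formula with $v_-$ in place of $w^\downarrow$. The vector
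$$\frac{v_-}{\det(w^\uparrow,v_-)}-\frac{w^\downarrow}{\det(w^\uparrow,w^\downarrow)}$$
is parallel to $w^\uparrow$ and has norm at most $(\tau/y)^C$. So (4.2) gives
$$|G-\widehat G|\le(\tau/y)^Ce^{-2u}.$$
It follows from (2.2) that $\operatorname{Im}\widehat G\ge cy_0$ where $|\operatorname{Im}\lambda|\ge y_0$. It follows from Lemma 2.1 that $|\widehat G|\le\tau^C$ on a smaller disc.

Consider the rectangle $|\operatorname{Re}\lambda-x|<cr$, $|\operatorname{Im}\lambda|<y_0$. Seen from its middle half, the vertical sides have harmonic measure $O(e^{-cr/y_0})$. Thus $\operatorname{Im}\widehat G>0$ on a whole disc $D(x,cr)$. There $\arg\widehat G$ is a bounded harmonic function, equal to $\pi/2$ at $x$. We conclude that
$$\arg G(x+iy_0)=\pi/2+O(y_0/r).$$
For real $|x|\ge1+r$, the concentration of $\rho$ on $[-1,1]$ gives $\arg G(x+iy_0)=\pi\mathbf 1_{x>1}+O(y_0/r)$.

The free Green function $G_{\rm f}=-(\lambda^2-1)^{-1/2}$ satisfies the same estimates. On the line $\operatorname{Im}\lambda=y_0$, the bounded harmonic function $\arg(G/G_{\rm f})$ is therefore $O(y_0/r)$ outside a subset of length $O(r)$ lying above $[-1-r,1+r]$. By the Poisson formula and symmetry, it is $O(t^{-1/8})$ at the points of the circle $|\lambda|=3R$ with $|\operatorname{Im}\lambda|\ge y_0$.

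The function $\log(G/G_{\rm f})$ is analytic and bounded for $|\lambda|>2R$, is real on the real axis, and vanishes at infinity. So the estimate holds on the whole circle, and each Laurent coefficient of $\log(G/G_{\rm f})$ is $O(t^{-1/8})$. Hence the first four moments of $\rho$ are within $O(t^{-1/8})$ of $0,\frac12,0,\frac38$.

Apply this at $n$ and its neighbours. The first, second and fourth moments give, up to errors $O(t^{-1/8})$,
$$b_n=0,\qquad a_n^2+a_{n-1}^2=\tfrac12,\qquad a_n^2a_{n-1}^2=\tfrac1{16}.$$
Therefore $(a_n^2-a_{n-1}^2)^2=O(t^{-1/8})$, and the lemma follows. ∎
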